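# A short proof of the Alon–Ben-Eliezer removal lemma for binary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Ben-Eliezer proved that an $n\times n$ binary matrix with $\varepsilon n^2$ disjoint copies of an ordered $s\times t$ matrix contains $\mathrm{poly}(\varepsilon)\,n^{s+t}$ copies. We give a short proof whose only external ingredient is the Sauer–Shelah lemma. We group similar rows and similar columns, and slide the given copies along these groups. Geometrically increasing shifts preserve the order, and the resulting copies are all distinct. The proof gives an exponent $O(k^3)$, where $k=\max(s,t)$, and we show that this order is optimal.

## 1. Introduction

A *copy* of an $s\times t$ matrix $A$ in a matrix $M$ is a choice of rows $x_1<\dots<x_s$ and columns $y_1<\dots<y_t$ with $M(x_i,y_j)=A(i,j)$ for all $i,j$. Two copies are *disjoint* if they share no entry. We prove the main theorem of Alon and Ben-Eliezer [1, Theorem 1.2] in the following explicit form, valid for every $n$.

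**Theorem 1.** *Let $A$ be an $s\times t$ binary matrix with $s,t\le k$. Let $0<\varepsilon\le1$ and $g=\lceil 100k^2/\varepsilon\rceil$. If an $n\times n$ binary matrix $M$ contains at least $\varepsilon n^2$ pairwise disjoint copies of $A$, then it contains at least $g^{-11k^3}n^{s+t}$ copies of $A$.*

The entries of a maximal family of disjoint copies meet every copy. So Theorem 1, applied with $\varepsilon/st$, also gives the form stated in the abstract of [1]: if the density of copies is below a suitable polynomial in $\varepsilon$, then fewer than $\varepsilon n^2$ entries meet all copies.

### Previous results

Alon, Fischer and Newman [3] proved a polynomial removal lemma for binary matrices when the row and column orders are ignored. Alon, Ben-Eliezer and Fischer [2] proved an ordered removal lemma over any finite alphabet, with far weaker bounds. Polynomial bounds fail over three letters [5]. They also fail for ordered binary matrices if "many disjoint copies" is weakened to "far from $A$-free" [8, 10].

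The only earlier proof of the polynomial bound in Theorem 1 that we know is the one in [1], which is the source cited in the survey [7] and in [10]. It has four components:

1. The clustering lemma of [3], quoted without proof.
2. An induction that finds $s+t-2$ row and column separators one at a time. Each round clusters the matrix again and builds a new, smaller family of disjoint copies.
3. A second lemma quoted from [3], which turns clusterings into a partition with almost homogeneous blocks.
4. A cleaning and counting argument in that partition.

Each round of the induction at least squares the density, so the resulting exponent is at least exponential in $k$.

### What is new

We replace components 2, 3 and 4 by one injective map. The rows and columns are clustered only once. There is no induction, and there are no separators or homogeneous blocks.

Moving a row of a copy within its cluster is an idea from [1], where it is used to create a separator. The new observation is that all rows and columns can be moved at once, by geometrically increasing amounts, while one entry stays fixed. This produces the required number of copies directly.

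Component 1 is not new, but we prove it in full. Its proof combines Dudley's sampling argument [4] with a pigeonhole argument for ordered submatrices due to Frankl, Füredi and Pach [6].

**Section 2 is the entire proof of Theorem 1.** The later sections are supplements. Section 3 shows that the exponent must have order $k^3$, which also appears to be new. Section 4 derives the second main result of [1] from the same clustering step.

## 2. Proof of Theorem 1

A set of binary vectors *shatters* a set of $t$ coordinates if it shows all $2^t$ patterns on them. The Sauer–Shelah lemma [9] says that more than $\sum_{i<t}\binom qi$ distinct vectors in $\{0,1\}^q$ always shatter some $t$ coordinates. In particular, for $q\ge2$, any $q^t$ distinct vectors on at most $q$ coordinates do so.

Put $r=g^{10k}$ and $K=gr$.

### Step 1: Clusters

Call two rows *close* if they differ in at most $n/g$ entries. As long as some remaining row is close to at least $n/r$ remaining rows, counting itself, remove those rows and call them a *cluster*. This gives at most $r$ clusters, and two rows in one cluster differ in at most $2n/g$ entries. Let $X$ be the set of rows left over.

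**Lemma 2.** *If $|X|>n/g$, then $M$ contains at least $g^{-8k^2}n^{s+t}$ copies of $A$.*

*Proof.* Let $q=g^2$ and $m=sq^{2t}$. Pick $m$ rows from $X$ and $q$ columns of $M$, uniformly and independently.

Two given picks of rows are close with probability at most $(n/r)/|X|\le g/r$. Two rows that are not close agree on all picked columns with probability at most $(1-1/g)^q\le e^{-g}\le1/r$. The last inequality holds because $10k$ and $\ln g$ are both at most $\sqrt g$. Since
$$\binom m2\frac{2g}{r}\le \frac{k^2}{g}\le\frac12,$$
with probability at least $1/2$ the $m$ picked rows are pairwise different on the picked columns.

In that event the sample contains a copy of $A$. To see this, cut its rows, from top to bottom, into $sq^t$ groups of size $q^t$. Each group shatters a set of $t$ picked columns. There are at most $q^t$ such sets, so one of them is shattered by $s$ groups. On these columns, take the $i$-th row of $A$ from the $i$-th of these groups.

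A given copy lies in the sample with probability at most $(mg/n)^s(q/n)^t$. So the number of copies is at least $n^{s+t}/(2(mgq)^k)\ge g^{-8k^2}n^{s+t}$. ∎

We may therefore assume that at most $n/g$ rows are left over. We cluster the columns in the same way, and by symmetry we may assume the same for them.

### Step 2: Sliding

For a clustered row $x$ and an integer $d\ge0$, let $x\oplus d$ be the $d$-th row after $x$ in its cluster, provided that this row exists and is at most $x+Kd$. (So $x\oplus0=x$.) In all other cases $x\oplus d$ is undefined. Where it is defined, $x\oplus d$ is injective in each of $x$ and $d$, and
$$x+d\le x\oplus d\le x+Kd. \tag{1}$$
Define $y\oplus e$ for columns in the same way. Call an entry $(x,y)$ *$(d,e)$-good* if $x\oplus d$ and $y\oplus e$ are defined and
$$M(x,y)=M(x\oplus d,\,y)=M(x\oplus d,\,y\oplus e). \tag{2}$$

**Lemma 3.** *If $0\le d,e\le n/K$, then all but at most $10n^2/g$ entries are $(d,e)$-good.*

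*Proof.* If $d\ge1$, cut the rows into at most $2n/(Kd)$ intervals of length at most $Kd$. For a clustered row $x$, the row $x\oplus d$ is defined unless $x$ is among the last $d$ rows of its cluster in its interval. So $x\oplus d$ is undefined for at most
$$\frac ng+rd\cdot\frac{2n}{Kd}=\frac{3n}{g}$$
rows. This bound also holds for $d=0$, and for columns. Undefined shifts thus exclude at most $6n^2/g$ entries.

Consider the other entries. For each $x$, the first equality in (2) fails for at most $2n/g$ values of $y$. For each $y$, the second fails for at most $2n/g$ values of $x\oplus d$, and hence for at most $2n/g$ values of $x$. This excludes at most $4n^2/g$ more entries. ∎

### Step 3: Counting

A *schedule* is a pair of integer vectors $(d_1,\dots,d_s)$ and $(e_1,\dots,e_t)$ such that
$$d_1=0,\qquad Kd_i\le d_{i+1}\ \ (1\le i<s),\qquad Kd_s\le n, \tag{3}$$
and likewise for the $e_j$.

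Fix a schedule. Say that one of the given disjoint copies $(x_1,\dots,x_s;\,y_1,\dots,y_t)$ *survives* if $(x_i,y_j)$ is $(d_i,e_j)$-good for all $i,j$. By Lemma 3 and disjointness, at most $10stn^2/g\le\varepsilon n^2/2$ of the given copies fail to survive. Slide each survivor to
$$(x_1\oplus d_1,\dots,x_s\oplus d_s;\ \ y_1\oplus e_1,\dots,y_t\oplus e_t).$$

*The result is a copy of $A$.* Its entries are correct by (2). Its rows are in order because (1) and (3) give
$$x_i\oplus d_i\le x_i+Kd_i<x_{i+1}+d_{i+1}\le x_{i+1}\oplus d_{i+1}.$$
The same holds for its columns.

*The results, over all schedules and survivors, are distinct.* Since $d_1=e_1=0$, the top-left entry does not move. By disjointness, it identifies the original copy. The original copy and the result together determine the schedule.

It remains to count schedules. Since $K$ is an integer, rounding down a real solution of (3) gives an integer solution. So the number of integer solutions is at least the volume of the set of real solutions $(d_2,\dots,d_s)$. The substitution $w_i=K^{s+1-i}d_i$ turns this set into the simplex $0\le w_2\le\dots\le w_s\le n$. The volume is therefore
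$$\frac{n^{s-1}}{(s-1)!\,K^{s(s-1)/2}}.$$
The same count applies to the $e_j$. Each schedule has at least $\varepsilon n^2/2$ survivors, so $M$ contains at least
$$\frac{\varepsilon n^2}{2}\cdot\frac{n^{s+t-2}}{k^{2k}K^{k(k-1)}}\ \ge\ g^{-11k^3}n^{s+t}$$
copies of $A$. Here we used $\varepsilon/2\ge1/g$, $k^2\le g$ and $K\le g^{11k}$. This proves Theorem 1. ∎

## 3. Supplement: the cubic exponent is necessary

The geometric growth of the shifts may look wasteful. The next result shows that the exponent it produces is optimal up to a constant factor.

**Theorem 4.** *Let $h\ge4$ be a power of two, $s=2h+1$ and $t=5h-1$. There is an $s\times t$ binary matrix $A$ with the following property. For every integer $p\ge2$, there are arbitrarily large $n\times n$ binary matrices with at least $n^2/(4hst^2p)$ pairwise disjoint copies of $A$, but at most $p^{-h^2(h-2)}n^{s+t}$ copies in total.*

Letting $p\to\infty$ shows that any bound $c\,\varepsilon^Cn^{s+t}$ in Theorem 1 for this $A$, with $c>0$, has $C\ge h^2(h-2)$.

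*Proof.* **The pattern.** Let $H$ be the $2h\times2h$ Hadamard matrix, indexed by vectors over $\mathbb F_2$, with entry $1$ if $u\cdot v=0$ and entry $0$ otherwise. Each row has at least $h$ ones, and any two rows differ in $h$ places.

Number the rows of $A$ from $0$ to $2h$. Row $0$ is $0101\dots$. Row $i\ge1$ is
$$1,\,H(i,1),\,1,\,H(i,2),\,\dots,\,1,\,H(i,2h),$$
followed by $h-1$ ones. Then:

$(*)$ Any two rows of $A$ together have exactly three ones on at least $h$ of the column pairs $\{1,2\},\{3,4\},\dots,\{4h-1,4h\}$.

Row $0$ and the first $4h$ columns serve as markers that force the shape of every copy. This is a standard device, used for example in [10].

**The matrix $M$.** Let $J=\{4h+1,\dots,t\}$. Let $\Lambda$ be the set of functions $J\to\mathbb Z_p$ that vanish at $4h+1$, in any linear order. Thus $|\Lambda|=p^{h-2}$. Let $n$ be a multiple of $4htp^{h+1}|\Lambda|^h$.

- The top $n/2$ rows have *kind* $0$.
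- The other rows are cut into consecutive blocks of size $b=n/(4hp|\Lambda|^h)$. The blocks are labelled, in lexicographic order, by the triples $(\lambda,i,z)\in\Lambda^h\times[2h]\times\mathbb Z_p$. A row with such a label has kind $i$.
- The columns are cut into equal consecutive blocks labelled, in lexicographic order, by the pairs $(j,v)\in[t]\times\mathbb Z_p^h$. A column with such a label has kind $j$.

The entry in a row of kind $i$ and a column of kind $j$ is $A(i,j)$, unless $i\ge1$ and $j\in J$. In that case it is $1$ exactly when
$$v_a=\lambda_a(j)+z,\qquad\text{where } a=a(i)=\min(i,\,2h+1-i).$$

**Many disjoint copies.** Choose $\lambda\in\Lambda^h$ and $z_1,\dots,z_h\in\mathbb Z_p$ uniformly and independently. Then choose, uniformly and independently:

- a row of kind $0$, and a row labelled $(\lambda,i,z_{a(i)})$ for each $i\in[2h]$;
- a column of each kind $j\notin J$, and a column labelled $(j,(\lambda_a(j)+z_a)_{a\in[h]})$ for each $j\in J$.

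This is always a copy of $A$. Given $\lambda$, each chosen column is uniform among the $n/t$ columns of its kind. So an entry in the lower half of $M$ is used with probability at most $|\Lambda|^{-h}(t/n)/b=4htp/n^2$. An entry in the upper half is used with the smaller probability $2t/n^2$. The $stN$ entries of a maximal family of $N$ disjoint copies meet every copy. Hence $stN\cdot4htp/n^2\ge1$, as required.

**Few copies.** The columns of $M$ form $h$ intervals: one for the first $4h$ kinds together, and one for each kind in $J$. Within each interval, two rows of the same kind have equal or disjoint supports. So they cannot have exactly three ones on two columns of one interval.

Consider any copy of $A$. If two of its rows had the same kind, the $h$ column pairs given by $(*)$ would straddle $h$ different boundaries between intervals. But there are only $h-1$ boundaries. So its $2h+1$ rows have distinct kinds, and its top row has kind $0$.

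The top row of the copy alternates, while rows of kind $0$ are constant on each column kind. So the column kinds strictly increase, and column $j$ of the copy has kind $j$. The first $4h$ columns distinguish the rows of $A$, so row $i$ of the copy has kind $i$.

For $a\in[h]$, let rows $a$ and $2h+1-a$ of the copy have labels $(\lambda,a,z)$ and $(\lambda',2h+1-a,z')$. Both have ones in the last $h-1$ columns of the copy, so $\lambda_a(j)+z=\lambda'_a(j)+z'$ for all $j\in J$. Taking $j=4h+1$ gives $z=z'$, and hence $\lambda_a=\lambda'_a$. By the lexicographic order and induction on $a$, all of the rows $a,\dots,2h+1-a$ share the values $\lambda_1,\dots,\lambda_a$.

Independent uniform rows of kinds $1,\dots,2h$ satisfy these conditions with probability
$$\prod_{a=1}^h|\Lambda|^{-(2h+1-2a)}=|\Lambda|^{-h^2}.$$
So there are at most $p^{-h^2(h-2)}n^{s+t}$ copies. ∎

## 4. Supplement: families closed under row permutations

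For completeness, we also deduce the second main result of [1] from Lemma 2. The repair step below is taken from [1]. The final count replaces the folding lemmas used there.

**Theorem 5** ([1, Theorem 1.5]). *Let $\mathcal F$ be a finite family of binary matrices closed under row permutations. Suppose that at least $\varepsilon n^2$ entries of an $n\times n$ binary matrix $M$ must be changed to make it free of copies of members of $\mathcal F$. Then $M$ contains $\delta n^{s+t}$ copies of some $s\times t$ matrix in $\mathcal F$, where $1/\delta$ is polynomial in $1/\varepsilon$.*

*Proof.* Let $k$ bound the dimensions in $\mathcal F$, and define $g$, $r$ and the row clusters as before. By Lemma 2 we may assume that at most $n/g$ rows are left over. Put
$$\beta=\frac1{g|\mathcal F|r^k},\qquad \alpha=\Big(\frac\beta k\Big)^k,\qquad \eta=\frac{\alpha}{k2^{k+1}r}.$$
We may assume $n\ge2k/\eta$, since otherwise a single copy suffices.

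Let $Q$ consist of one representative row from each cluster. Call a tuple of columns *unlucky* if some row of $Q$ shows on it a pattern shown by fewer than $\eta n$ rows of $M$. If the representatives are uniformly random, each row lies in $Q$ with probability at most $r/n$. A tuple of length at most $k$ is then unlucky with probability at most $2^k\eta r=\alpha/(2k)$. So we can fix $Q$ such that, for every $t\le k$, at most $\alpha n^t/2$ tuples of length $t$ are unlucky.

Call columns $y_1\le\dots\le y_t$ a *witness* if the matrix $(M(x_i,y_j))_{i,j}$ equals some $A\in\mathcal F$ for some $x_1,\dots,x_s\in Q$, in any order and with repetitions allowed. Take a maximal family $W$ of witnesses with pairwise disjoint column sets.

Suppose $|W|<n/g$. Overwrite each clustered row by its representative and each leftover row by any row of $Q$. Then overwrite each column used by $W$ by the nearest unused column, breaking ties to the left. This changes at most $(3+k)n^2/g<\varepsilon n^2$ entries, so the result still contains a member of $\mathcal F$. That copy gives a witness on unused columns, contradicting maximality.

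Hence $|W|\ge n/g$, and at least $\beta n$ witnesses in $W$ use the same $A$ and the same $x_1,\dots,x_s$. Sort their $j$-th columns as $c_{j,1}<c_{j,2}<\cdots$. Then $c_{j,\ell}\le c_{j+1,\ell}$, so every choice of $\ell_1<\dots<\ell_t$ gives a strictly increasing witness $(c_{j,\ell_j})_j$ for $A$. There are at least $(\beta n/t)^t\ge\alpha n^t$ of these, and at least $\alpha n^t/2$ of them are not unlucky.

On each such witness, every row of $A$ is shown by at least $\eta n$ rows of $M$. So at least $(\eta n/2)^s/s!$ sets of $s$ rows form a row permutation of $A$ on it. All row permutations of $A$ belong to $\mathcal F$, and one of them has at least $\alpha(\eta/2)^sn^{s+t}/(2(s!)^2)$ copies. ∎

## References

1. N. Alon and O. Ben-Eliezer, *Efficient removal lemmas for matrices*, Order 37 (2020), 83–101; arXiv:1609.04235.
2. N. Alon, O. Ben-Eliezer and E. Fischer, *Testing hereditary properties of ordered graphs and matrices*, FOCS 2017, 848–858.
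3. N. Alon, E. Fischer and I. Newman, *Efficient testing of bipartite graphs for forbidden induced subgraphs*, SIAM J. Comput. 37 (2007), 959–976.
4. R. M. Dudley, *Central limit theorems for empirical measures*, Ann. Probab. 6 (1978), 899–929.
5. E. Fischer and E. Rozenberg, *Lower bounds for testing forbidden induced substructures in bipartite-graph-like combinatorial objects*, APPROX–RANDOM 2007.
6. P. Frankl, Z. Füredi and J. Pach, *Bounding one-way differences*, Graphs Combin. 3 (1987), 341–347.
7. L. Gishboliner and A. Shapira, *Polynomial property testing*, Computer Science Review 58 (2025), 100806.
8. OpenAI, *Polynomial removal fails for ordered binary matrices*, preprint, September 2026, as cited in [10].
9. N. Sauer, *On the density of families of sets*, J. Combin. Theory Ser. A 13 (1972), 145–147; S. Shelah, *A combinatorial problem; stability and order for models and theories in infinitary languages*, Pacific J. Math. 41 (1972), 247–261.
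10. Z. Wang, *A four-by-four obstruction to polynomial removal for ordered binary matrices*, arXiv:2610.15370 (2026).
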